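# Generalized $k$-Center: Tight Bounds for Doubling and Highway Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Capacitated $k$-Supplier with Outliers and its special cases in graphs of low doubling or highway dimension. If the suppliers have doubling dimension $\Delta$, we compute a $(1+\varepsilon)$-approximation in time $16^k(24/\varepsilon)^{k\Delta}n^{O(1)}$ for any number of outliers. This removes the outliers from the parameters of the scheme of Feldmann and Vu, as they asked. Under ETH, the exponent is optimal up to a constant factor for every fixed small $\varepsilon$, already in the Euclidean plane. We also show that the parameterized approximation threshold of Capacitated $k$-Center, with parameters $k$ and highway dimension, is exactly $2+\frac1{\gamma-1}$. Here $\gamma$ is the constant in the definition of highway dimension. The previous lower bound was $1+\frac1\gamma$.

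## 1 Introduction

Suppose that a region can afford $k$ clinics and wants to minimize the longest trip of a patient. Each possible site can admit only a limited number of patients, and the planners may exempt some remote households, say five percent. The number of exemptions then grows with the population, so it should not be a parameter of the running time.

Formally, an instance of Capacitated $k$-Supplier with Outliers (CkSwO) is a graph $G=(V,E)$ with positive edge lengths, *suppliers* $V_S\subseteq V$, *clients* $V_C\subseteq V$, *capacities* $L\colon V_S\to\mathbb N$, and integers $k$ and $p$. A solution opens at most $k$ suppliers and assigns all but at most $p$ clients to them, with at most $L(s)$ clients for each supplier $s$. Its *cost* is the largest shortest-path distance $\operatorname{dist}$ between an assigned client and its supplier. The case $p=0$ is Capacitated $k$-Supplier (CkS). If moreover $V_S=V_C=V$, we get Capacitated $k$-Center (CkC).

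These problems are NP-hard, and CkSwO has a polynomial-time 25-approximation [12]. To get better ratios we allow time $f(q)n^{O(1)}$, written $O^*(f(q))$, where $q$ is a parameter, $f$ is computable and $n$ is the input size. An *efficient parameterized approximation scheme* (EPAS) achieves ratio $1+\varepsilon$ in time $O^*(f(q,\varepsilon))$. We consider two parameters that model transportation networks. The first goes back to Abraham et al. [2].

**Definition 1 ([14]).** Fix a constant $\gamma\ge4$. The *highway dimension* of $G$ is the least $h$ with the following property. For all $r>0$ and $v\in V$, the shortest paths of length more than $r$ that lie in the ball $B(v,\gamma r)$ can be hit by at most $h$ vertices.

With parameters $k$ and $h$, uncapacitated $k$-Center has an EPAS [4]. Feldmann and Vu [16] proved that approximating CkC below $1+\frac1\gamma$ is W[1]-hard. They asked whether the hardness extends to planar graphs, and whether the factor can be raised to 2. Both answers are positive.

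**Theorem 1.** *Let $\gamma\ge4$ and $\varepsilon>0$, and assume $\mathsf{FPT}\ne\mathsf{W[1]}$. With parameters $k$, treewidth and highway dimension, CkC has no parameterized $(2+\frac1{\gamma-1}-\varepsilon)$-approximation. On planar graphs it has no parameterized $(2-\varepsilon)$-approximation.*

This is consistent with the parameterized 2-approximation of Goyal and Jaiswal [17], whose capacities belong to clusters rather than to vertices.

**Definition 2.** The *doubling dimension* of a metric is the least $\Delta$ such that every ball can be covered by at most $2^\Delta$ balls of half its radius.

Feldmann and Marx [15] gave an EPAS for $k$-Center with parameters $k$ and $\Delta$. The main theorem of [16] extends it to CkSwO, in time $O^*((k+p)^k\varepsilon^{-O(k\Delta)})$, and that paper asks whether $p$ can be dropped from the parameters. The number of outliers also appears in the running times of [17] and in the coreset size of [5]. The more recent schemes of Bhore et al. [6] concern sum objectives. Our main result removes the factor $(k+p)^k$, and so it is an improvement even for $p=0$.

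**Theorem 2.** *Let $\Delta$ be the doubling dimension of $(V_S,\operatorname{dist})$. For every $\varepsilon\in(0,1]$, a $(1+\varepsilon)$-approximation for CkSwO can be computed deterministically in time $O^*(16^k(24/\varepsilon)^{k\Delta})$.*

One might hope for a subexponential dependence on $k$. For uncapacitated $k$-Center in $\mathbb R^d$ with $d$ fixed, Agarwal and Procopiuc [3] achieve time $O^*((k/\varepsilon)^{O(k^{1-1/d})})$, which is nearly optimal [7,10]. Capacities rule this out under the Exponential Time Hypothesis (ETH). Its strong form (SETH) also determines the exact power of $1/\varepsilon$.

**Theorem 3.**

(a) *Under ETH there is a constant $c>0$ such that, for every fixed $d\ge2$ and $\varepsilon\in(0,2^{-12}]$, CkS with uniform capacities in Euclidean $\mathbb R^d$ has no $(1+\varepsilon)$-approximation in time $\varepsilon^{-ckd}n^{O(1)}$. The degree of the polynomial may depend on $d$ and $\varepsilon$.*

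(b) *Under SETH, for every integer $\Delta\ge1$, every $\beta\in(0,1)$ and every function $g$, no approximation scheme for CkS with suppliers of doubling dimension at most $\Delta$ runs in time $O^*(g(k)\varepsilon^{-(1-\beta)k\Delta})$.*

Subsets of $\mathbb R^d$ have doubling dimension $O(d)$, so part (a) matches Theorem 2 up to a constant in the exponent. Finally, the first ratio in Theorem 1 is optimal as well.

**Theorem 4.** *For every $\gamma\ge4$ and $\varepsilon>0$, CkS has a $(2+\frac1{\gamma-1}+\varepsilon)$-approximation in time $O^*(f(k,h,\varepsilon))$ for a computable function $f$.*

### 1.1 Techniques

As in [16], the algorithm of Theorem 2 groups the suppliers by a net and prefers large capacities within a group. The size of the net depends on $p$, but each group shares clients with only a few other groups. We exploit this by combining connected sets of groups with a greedy exchange argument. Such arguments are known for bounded-degree graphs, see Bonnet et al. [8] and Komusiewicz and Sorge [19]. Exchanging a smallest component lets us avoid a factor $k^k$.

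Theorems 1 and 3(a) start from a circulation problem. We encode numbers by numbers of clients, as do Dom et al. [13]. For Theorem 3(a), a chain of suppliers transmits a number with many bits, and a weighting argument allows chains to cross. Theorem 3(b) puts a metric on a reduction of Pătraşcu and Williams [20]. Theorem 4 uses a variant of the towns of [14], together with rounded distances to hubs in the spirit of [4].

We write $\langle m\rangle=\{1,\dots,m\}$. Given open suppliers and a set of permitted client–supplier pairs, a largest assignment can be found by maximum flow.

## 2 Hardness of approximation in low highway dimension graphs

This section proves Theorem 1. An instance of **List Circulation** is a loopless directed multigraph with nodes $\langle T\rangle$ and arcs $\langle K\rangle$, where each arc $e$ has a finite nonempty list $A_e\subset\mathbb Z$. A *circulation* picks $x_e\in A_e$ so that inflow equals outflow at every node. Conservation at all nodes but one implies it at the last. We let $M$ be one plus the largest absolute value in a list.

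**Lemma 1.** *List Circulation with parameter $T+K$ is W[1]-hard, even on planar graphs with numbers in unary.*

*Proof.* In Grid Tiling, each cell of a $\kappa\times\kappa$ grid has a nonempty set of pairs $(a,b)\in\langle N\rangle^2$. We must pick one pair per cell so that horizontal neighbors agree in $a$ and vertical neighbors agree in $b$. This is W[1]-hard with parameter $\kappa$ [11, Chapter 14].

Give each cell an entry node and an exit node. Join them by an arc whose list contains $a+(N+1)b$ for every pair $(a,b)$ of the cell. Join the exit to the entry of the right neighbor with list $\langle N\rangle$, and to the entry of the lower neighbor with list $\{(N+1)b: b\in\langle N\rangle\}$. One extra node in the outer face replaces the missing neighbors on all four sides.

The graph is planar. Conservation in a cell says that both of its horizontal arcs carry $a$ and both of its vertical arcs carry $(N+1)b$, for one of its pairs $(a,b)$. ∎

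Choose rationals $0<\eta\le\alpha<\frac1{\gamma-1}$ with
$$\gamma(\alpha+\eta)<1+\alpha\qquad\text{and}\qquad 2\gamma\eta\le1. \tag{1}$$
We turn an instance from Lemma 1 into a graph $G$. A *bunch of size $m$* at a vertex consists of $\Lambda m$ leaves attached by edges of length $\eta$, where $\Lambda$ is set below.

*Node gadget.* For each node $v$, add an edge $y_vg_v$ of length 1. Attach a bunch of size 1 at $g_v$, called the *guard* of $v$.

*Arc gadget.* For each arc $e$, put $M_e=2^e\cdot 2KM$. Add a vertex $z_e$ with a bunch of size $4M_e$, called the *pool* of $e$. For each $a\in A_e$ and each end $v$ of $e$, add a vertex $s$, called a *selector of $e$ at $v$*. Its *value* $m(s)$ is $M_e+a$ if $v$ is the tail, and $M_e-a$ otherwise. Add a new vertex $c_s$ and a path $z_e,s,c_s,y_v$ with edge lengths $1,\alpha,1$. Attach a bunch of size $m(s)$ at $c_s$, called the *port* of $s$.

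*Capacities.* Put $t_v=\sum_{e\ni v}M_e$ and
$$\ell(y_v)=1+\sum_{s\text{ at }v}m(s)-t_v,\qquad \ell(s)=4M_e-m(s)\ \text{ for a selector $s$ of $e$}.$$
Put $\ell=0$ elsewhere. We may assume $\ell(y_v)\ge1$, since otherwise there is no circulation. Let $n_0$ be the number of vertices outside the bunches. Set $k_0=T+2K$, $\Lambda=(k_0+3)n_0$, and $L(x)=\Lambda\ell(x)+n_0$ for every vertex $x$.

The graph $G$ is planar. A second graph $G'$ consists of two copies of $G$ and a vertex $w$ of capacity $2n_0$, joined to every selector by an edge of length 1.

**Lemma 2.** *Both $G$ and $G'$ have treewidth and highway dimension $O(T+K)$.*

*Proof.* Let $Z$ contain all vertices $y_v$ and $z_e$, and $w$ if present. Deleting $Z$ leaves a forest, which bounds the treewidth. Every edge of length 1 meets $Z$, and deleting these edges leaves disjoint stars.

Consider a shortest path of length more than $r$ in $B(x,\gamma r)$ that avoids $Z$. It lies in one star and contains its center. Hence $r<\alpha+\eta$, and $\gamma r<1+\alpha$ by (1). We claim that $x$ is in this star.

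If $r<2\eta$, this follows from $\gamma r<1$. Otherwise the path contains an edge $sc_s$, with $s$ at some node $v$. The only vertex outside the star at distance less than $1+\alpha$ from $c_s$ is $y_v$. Since $\operatorname{dist}(y_v,s)=1+\alpha$, the claim follows.

Thus $Z$ and the center of the star of $x$ hit all required paths. ∎

**Lemma 3.** *If a circulation exists, then $G$ has a solution of cost at most $1+\alpha$ with $k_0$ centers, and $G'$ has one of cost at most $1+\eta$ with $2k_0+1$ centers.*

*Proof.* Open every $y_v$ and, for each arc $e$, the two selectors made for $x_e$. Their $\ell$-values sum to $6M_e$, and each has $\ell(s)\ge m(s)$. So they can serve their own ports and the pool. By conservation, the open selectors at $v$ have total value $t_v$. So $y_v$ can serve its guard and the remaining ports at $v$. All these distances are at most $1+\eta$.

The spare capacity $n_0$ lets an open selector serve $z_e$, and lets $y_v$ serve itself, $g_v$ and its neighbors $c_s$. In $G$, it also serves the selectors at $v$, at distance $1+\alpha$. In $G'$, we use the solution in both copies, but open $w$ to serve itself and the selectors. ∎

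**Lemma 4.** *Suppose that a set $S$ of at most $k_0$ centers of $G$ serves all but at most $2n_0$ leaves at distance less than $2+\alpha$, respecting capacities. Then a circulation exists.*

*Proof.* Say that a vertex *reaches* a bunch if its distance to the leaves is less than $2+\alpha$. The vertex $y_v$ reaches only its guard and the ports at $v$. A selector reaches only its own port and the pool of its arc.

Take any set of bunches, of total size $\mu$. Let $S'\subseteq S$ include every center with $\ell>0$ that reaches one of them. Then $\Lambda\mu\le\Lambda\ell(S')+k_0n_0+2n_0$. By integrality and the choice of $\Lambda$,
$$\mu\le\ell(S'). \tag{2}$$
Applied to a guard, (2) shows that $y_v\in S$. Applied to a pool, it shows that at least two selectors of the arc are open. Hence $S$ consists of all $y_v$ and exactly two selectors per arc.

Let $\sigma_v$ be the total value of the open selectors at $v$, and $\theta_e$ that of the open selectors of $e$. Applying (2) to the guard and the ports of the closed selectors at $v$ gives $\sigma_v\ge t_v$. Hence $\sum_e\theta_e\ge2\sum_eM_e$.

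On the other hand, $\ell(S)$ minus the total size of all bunches equals $2\sum_eM_e-\sum_e\theta_e$. This is nonnegative by (2). So it is zero, and $\sigma_v=t_v$ for all $v$.

Now apply (2) to all bunches except the pool of $e$ and the ports of its two open selectors, leaving these two selectors out of $S'$. This gives $8M_e-\theta_e\le4M_e+\theta_e$, that is, $\theta_e\ge2M_e$. Therefore $\theta_e=2M_e$ for every $e$.

Let $n_{e,v}\in\{0,1,2\}$ count the open selectors of $e$ at $v$. From $\sigma_v=t_v$ we get
$$\Big|\sum_{e\ni v}(n_{e,v}-1)M_e\Big|<2KM,$$
so $\sum_{e\ni v}(n_{e,v}-1)2^e=0$. A largest nonzero term would outweigh the others, so every $n_{e,v}$ is 1. Since $\theta_e=2M_e$, both open selectors of $e$ were made for the same $x_e\in A_e$. The equation $\sigma_v=t_v$ is now conservation at $v$. ∎

*Proof (of Theorem 1).* The construction takes time $O^*(2^{O(K)})$, and by Lemma 2 all parameters are $O(T+K)$.

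Suppose that $G'$ has a solution of cost less than $2+\alpha$ with $2k_0+1$ centers. One copy of $G$ contains at most $k_0$ centers. Any path to a leaf with $w$ as an inner vertex is longer than $2+\alpha$, and $w$ serves at most $2n_0$ leaves. So Lemma 4 applies to that copy.

Together with Lemma 3, this gives the gap $(2+\alpha)/(1+\eta)$. Taking $\alpha$ close to $\frac1{\gamma-1}$ and then $\eta$ small proves the first claim. For the planar graph $G$ the gap is $(2+\alpha)/(1+\alpha)$, and we take $\alpha=\eta$ small. ∎

## 3 EPAS for any number of outliers in bounded doubling dimension

We derive Theorem 2 from a decision version.

**Lemma 5.** *Given $\varrho\ge0$ and $\varepsilon\in(0,1]$, in time $O^*(16^k(24/\varepsilon)^{k\Delta})$ we can either find a solution of cost at most $(1+\varepsilon)\varrho$, or conclude that none has cost at most $\varrho$.*

The optimum is zero or a client–supplier distance. Trying all these values and keeping the best solution gives Theorem 2.

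Greedily choose a *net*: a maximal set of suppliers with pairwise distances greater than $\varepsilon\varrho/2$. Assign each supplier to a nearest net point. This partitions $V_S$ into *cells* of diameter at most $\varepsilon\varrho$.

For a set $Q$ of suppliers, let $N(Q)$ be the set of clients within distance $\varrho$ of $Q$. Let $L_Q(j)$ be the sum of the $\min\{j,|Q|\}$ largest capacities in $Q$. Two cells $Q,Q'$ *touch* if $Q=Q'$ or $N(Q)\cap N(Q')\neq\emptyset$. Let $D$ be the largest number of cells touched by one cell.

**Lemma 6.** $D\le(24/\varepsilon)^\Delta$.

*Proof.* If $\varrho=0$, then $D=1$. Otherwise the net points of touching cells are at distance at most $2\varrho+\varepsilon\varrho\le3\varrho$. For $i=\lceil\log_2(12/\varepsilon)\rceil$, a ball of radius $3\varrho$ in $V_S$ is covered by $2^{i\Delta}$ balls of radius at most $\varepsilon\varrho/4$. Each of these contains at most one net point. ∎

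Let $X$ be a multiset of cells, in which $Q$ has multiplicity $X_Q$. Its *value* $f(X)$ is the largest number of clients that can be assigned to cells so that each $Q$ gets at most $L_Q(X_Q)$ clients, all from $N(Q)$. It can be computed by maximum flow.

Two multisets *touch* if a cell of one touches a cell of the other. If $X$ and $Y$ do not touch, they share neither cells nor eligible clients. Hence
$$f(X+Y)=f(X)+f(Y). \tag{3}$$
A *piece* is a nonempty multiset whose cells are connected under touching. Every multiset splits into pairwise non-touching pieces, its *components*. Sizes are counted with multiplicity.

**Lemma 7.** *At most $(4D)^{j-1}$ pieces of size $j$ contain a given cell $Q$, and they can be listed in time $O^*((4D)^{j-1})$.*

*Proof.* Such a piece is the multiset of labels of an ordered rooted tree on $j$ nodes, where the root has label $Q$ and adjacent nodes have touching labels. There are at most $4^{j-1}$ such trees, each with at most $D^{j-1}$ labelings. ∎

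**Lemma 8.** *A multiset of maximum value among those of size at most $k$ can be found in time $O^*((16D)^k)$.*

*Proof.* We run the following recursion from $X=\emptyset$ and return the best multiset it visits.

1. For each $j\in\langle k-|X|\rangle$, find a piece $P_j$ of maximum value among the pieces of size $j$ that do not touch $X$, if there is one.
2. Recurse on $X+P$ for every piece $P$ of size at most $k-|X|$ that does not touch $X$ but touches some $P_j$ with $j\le|P|$.

*Correctness.* Let $F$ be the maximum value. Call $X$ *good* if some $Y$ not touching $X$ satisfies $|X+Y|\le k$ and $f(X+Y)=F$. The empty multiset is good. Since sizes increase, it suffices to show that a good $X$ with $f(X)<F$ has a good child.

Let $Y_1$ be a smallest component of $Y$, and let $j=|Y_1|$. Then $P_j$ exists and $f(P_j)\ge f(Y_1)$.

If some component $Y'$ of $Y$ touches $P_j$, then $X+Y'$ is a child, because $|Y'|\ge j$. It is good, with witness $Y-Y'$.

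Otherwise $P_j$ touches neither $X$ nor $Y$. As it touches itself, $X+P_j$ is a child. By (3) it is good, with witness $Y-Y_1$.

*Running time.* A piece touching $P_j$ contains one of at most $jD$ cells. By Lemma 7, the number of pieces of size $i$ used in step 2 is at most
$$\sum_{j\le i}jD(4D)^{i-1}\le(8D)^i.$$
A call with $|X|=t$ therefore takes time $O^*((8D)^{k-t})$, not counting its descendants. There are at most $2^t$ sequences of positive sizes with sum $t$, so there are at most $(16D)^t$ such calls. Summing over $t\le k$ proves the bound. ∎

*Proof (of Lemma 5).* Compute $X$ by Lemma 8. Lemma 6 gives the running time.

Suppose that a solution of cost at most $\varrho$ exists. The cells of its open suppliers form a multiset of size at most $k$ and value at least $|V_C|-p$. So we may reject if $f(X)<|V_C|-p$.

Otherwise, open the $\min\{X_Q,|Q|\}$ suppliers of largest capacity in each cell $Q$, and distribute the clients assigned to $Q$ among them. Every client of $N(Q)$ is within distance $(1+\varepsilon)\varrho$ of every supplier in $Q$. ∎

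## 4 Optimality of the running time

This section proves Theorem 3. Consider CNF formulas with at most three literals per clause and at most three occurrences per variable, and let $N$ be the total number of occurrences. By the Sparsification Lemma [18] and the usual splitting of variables, ETH gives a constant $\xi>0$ such that their satisfiability cannot be decided in time $O(2^{\xi N})$.

**Lemma 9.** *For every fixed integer $b\ge1$, such a formula can be turned in polynomial time into an equivalent List Circulation instance with lists of size at most $8^b$ and*
$$T=O(N^{1/4}),\qquad K\le 3N/b+O(\sqrt N),\qquad M=2^{O(N^{3/4})}.$$

*Proof.* Let $t=\lceil N^{1/4}\rceil$. Split the variables evenly into $t$ blocks, and likewise the clauses. Each block involves at most $B=3\lceil N/t\rceil$ occurrences. Greedily give every occurrence $o$ a position $\pi(o)\in\langle 2B\rangle$, so that positions are distinct within each block of either kind. The *code* of a set $O$ of occurrences is $\sum_{o\in O}2^{\pi(o)}$.

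The nodes are the blocks and a root. Below, *grouping* a set means splitting it into the fewest possible groups of size at most $b$.

- Group each variable block. Each group gives an arc from the root to the block. For each truth assignment to the group, its list contains the code of the set of occurrences made true.
- Group the occurrences common to a variable block and a clause block. Each group gives an arc from the former to the latter, listing the codes of all its subsets.
- Group each clause block. Each group gives an arc from the block to the root. It lists the codes of the sets of its occurrences that meet each of its clauses.

There are at most $3N/b+t^2+2t$ arcs. At a block, the incoming arcs partition its occurrences, and so do the outgoing arcs. The positions are distinct, so conservation holds exactly when both sides select the same occurrences. Thus a circulation exists exactly when some assignment makes a literal true in every clause. ∎

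Fix $d\ge2$ and $\varepsilon\le2^{-12}$, and put
$$b=\Big\lfloor\frac{d-1}{12}\log_2\frac1\varepsilon\Big\rfloor\ \ge\ \frac d{48}\log_2\frac1\varepsilon,\qquad q=8^b,\qquad\varrho=\frac65. \tag{4}$$
Choose $q$ *offsets*: vectors of norm at most $1/2$, orthogonal to the second axis, with pairwise distances greater than $3\sqrt\varepsilon$. They exist because, by volume, a maximal such set has at least $(6\sqrt\varepsilon)^{-(d-1)}\ge\varepsilon^{-(d-1)/4}\ge q$ elements.

Take the instance of Lemma 9. By reversing arcs and negating their lists, make every arc go from a smaller to a larger node. Number the pairs $u<v$ by $i=1,\dots,\binom T2$, and let $K_i$ be the number of arcs of pair $i$. We write $(x,y)$ for $(x,y,0,\dots,0)$ and allow points to coincide for now.

*Node gadget.* Each node $v$ gets a *bus*, made of suppliers called *relays* and client locations called *pools*.

- Its *spine* consists of the integer points $(2v,y)$ with $0\le y\le4T^2$. It has relays at odd $y$ and pools at even $y$.
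- For each pair $i$ containing $v$, it has a *tooth* consisting of the integer points $(x,y)$ with $2v\le x\le2T+4K_i$. Here $y=8i$ if $v$ is the smaller node of the pair, and $y=8i+4$ otherwise. A tooth has relays at even $x$ and pools at odd $x$.

A relay and a pool of the same bus are *adjacent* if their distance is at most 1. Every relay is adjacent to one or two pools. Each bus is connected under adjacency, since the first relay of a tooth lies on a pool of the spine. Let $R_v$ be the number of relays of bus $v$.

*Arc gadget.* Let $e=(u,v)$ be the $j$-th arc of pair $i$. Place one client, its *guard*, at $(2T+4j,8i+2)$. For each $a\in A_e$, place a supplier, called a *selector*, at the position of the guard plus an offset. Different elements of $A_e$ use different offsets.

This selector has two *ports*, at distance $\varrho$ directly below and above it. The lower port holds $2^u(M+a)$ clients, which belong to bus $u$. The upper port holds $2^v(M-a)$ clients, which belong to bus $v$.

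*Capacities and pools.* Let $W=2^{T+1}MKq$. This bounds both $2^vM\deg(v)$ and the number of port clients of any bus. Every supplier has capacity $U=4W$.

For each relay, put $U$ clients of its bus into its adjacent pools, split equally. Then add or remove at most $W$ clients at one pool of bus $v$, so that the bus has exactly
$$R_vU+2^vM\deg(v) \tag{5}$$
clients, including those in ports. Finally, set $k=K+\sum_vR_v\le5K+O(T^3)$.

**Lemma 10.** *If a circulation exists, then there is a solution of cost at most $\varrho$.*

*Proof.* Open all relays and, for each arc $e$, the selector of $x_e$. This selector serves the guard and its own two ports. By conservation, the selectors serve $2^vM\deg(v)$ clients of bus $v$, so $R_vU$ remain. Each of these is within distance 1 of a relay of bus $v$. For port clients this follows from $0.8^2+0.5^2<1$.

We check Hall's condition. Let $X$ be a nonempty proper subset of the relays of the bus. By connectivity, some pool is adjacent both to $X$ and to a relay outside $X$. It received at least $U/2$ of the clients contributed by $X$. So the number of remaining clients that no relay of the bus outside $X$ can serve is at most
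$$|X|U-U/2+W+W=|X|U.$$
The two terms $W$ account for the ports and for the adjustment. Hence the relays can serve all remaining clients. ∎

**Lemma 11.** *If there is a solution of cost at most $(1+2\varepsilon)\varrho$, then a circulation exists.*

*Proof.* We first determine the possible assignments. Note that $(1+2\varepsilon)\varrho<\sqrt2$.

A spine relay can serve only pools of its own spine. A tooth relay of bus $v$ can serve only pools of its tooth, ports of bus $v$, and a spine pool at its own position. That spine belongs to a bus $v'\ge v$. Thus a relay of bus $v$ serves only clients of buses $v'\ge v$, and no guard.

A selector is at distance at least 2 from all pools and all other arc gadgets. Its distance to a port of another selector of its arc exceeds $\sqrt{\varrho^2+9\varepsilon}>(1+2\varepsilon)\varrho$. Thus it serves only its guard and its own ports. In particular, every arc has an open selector.

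Give weight $2^{-v}$ to each client of bus $v$, and weight 0 to the guards. By (5), the total weight is
$$\sum_v2^{-v}R_vU+2MK.$$
A relay of bus $v$ serves weight at most $2^{-v}U$, and a selector serves weight at most $2M$. Each selector beyond one per arc forces a relay to stay closed. As $2M<2^{-T}U$, the total weight can be served only if all relays and exactly one selector per arc are open, and all of them attain their bounds.

So each relay serves $U$ clients of its own bus, and each open selector serves both of its ports completely. Let $x_e$ be the list element of the open selector of $e$. Counting the clients of bus $v$ and dividing by $2^v$ gives
$$\sum_{e\text{ leaving }v}(M+x_e)+\sum_{e\text{ entering }v}(M-x_e)=M\deg(v).$$
This is conservation at $v$. ∎

*Proof (of Theorem 3).* (a) Move each point by at most $\varepsilon\varrho/10$ to make all points distinct and rational. By Lemmas 9–11, a satisfiable formula gives cost at most $(1+\varepsilon/5)\varrho$. An unsatisfiable one gives cost more than $(1+9\varepsilon/5)\varrho$. A $(1+\varepsilon)$-approximation distinguishes these cases. It still does so if we round distances up by a factor of at most $1+\varepsilon/5$ to get a graph with rational edge lengths.

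The instance has size $2^{O(N^{3/4})}$ and can be built within such time. For large $N$ we have $k\le16N/b$. By (4), the supposed algorithm decides the formula in time
$$2^{48cbk}\cdot 2^{o(N)}\le2^{768cN+o(N)}.$$
For $c=\xi/800$ this contradicts ETH.

(b) Take any CNF formula with $N$ variables, and split the variables evenly into $k$ groups. Create a client for each clause and each group, and a supplier of unlimited capacity for each truth assignment to a group. Join each supplier by edges of length 1 to its group and to the clauses it satisfies.

Name the suppliers by distinct words over $2^\Delta$ letters, all of the least possible length $\lambda$. Join two suppliers by an edge of length $2^{-i}$, where $i$ is the length of their longest common prefix. This is an ultrametric of diameter at most 1, so paths through clients do not shorten it. Splitting a ball by the next letter shows that its doubling dimension is at most $\Delta$.

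The optimum is 1 if the formula is satisfiable, and at least $1+2^{1-\lambda}$ otherwise. So we take $\varepsilon=2^{-\lambda}$. For fixed $k$ and $\Delta$ we have $\varepsilon^{-k\Delta}=O(2^N)$. The supposed scheme thus decides the formula in time $2^{(1-\beta)N+O(N/k)}$ times a polynomial. For a large enough constant $k$, this contradicts SETH. ∎

## 5 A matching approximation in low highway dimension graphs

This section proves Theorem 4. Put $\tau=\frac1{\gamma-1}\le\frac13$ and $\delta=\min\{\varepsilon/4,1/100\}$. Cost zero is easy to detect. Otherwise we guess the optimum and scale it to 1. We use the notation $N(Q)$ and $L_Q(j)$ of Section 3 with $\varrho=1$.

**Lemma 12.** *For each vertex $z$ we can compute a set $H(z)\ni z$ of size $O(h\log(h+1)/\delta)$, in time polynomial in $n$ and $1/\delta$, with the following property. If $\operatorname{dist}(z,x)+\operatorname{dist}(x,y)\le6$ and no shortest $x$–$y$ path meets $H(z)$, then*
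$$\operatorname{dist}(x,y)\le\tau(\operatorname{dist}(z,x)+\delta).$$

*Proof.* Choose one shortest path per pair by an infinitesimal perturbation of the edge lengths. A system of unique shortest paths has VC-dimension at most 2 [1]. Hence, for a subfamily that can be hit by $h$ vertices, a hitting set of size $O(h\log(h+1))$ can be found in polynomial time [9].

For each positive multiple $R\le6+\delta$ of $\delta$, apply this to the chosen paths of length more than $R/\gamma$ in $B(z,R)$. Let $H(z)$ consist of $z$ and all these hitting sets.

Given $x$ and $y$, take the least such $R\ge\operatorname{dist}(z,x)+\operatorname{dist}(x,y)$. Their chosen path lies in $B(z,R)$ and is not hit. So $\gamma\operatorname{dist}(x,y)\le R\le\operatorname{dist}(z,x)+\operatorname{dist}(x,y)+\delta$. ∎

Fix an optimal solution, with open suppliers $S^*$. Remove from $V_S$ all suppliers with no client within distance 1. Let $Z_0$ be a maximal set of clients with pairwise distances greater than 2. Then $|Z_0|\le k$, or else we reject the guess. Every supplier is within distance 3 of $Z_0$.

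Define $Z_{i+1}=\bigcup_{z\in Z_i}H(z)$. As $|S^*|\le k$, there is an $i\le2k$ such that the same members of $S^*$ lie within distance $1+\delta$ of $Z_i$ and of $Z_{i+2}$. We guess $i$ and write $Z,Z',Z''$ for $Z_i,Z_{i+1},Z_{i+2}$.

A supplier is *central* if it is within distance $1+\delta$ of $Z$. It is *remote* if it is farther than $1+\delta$ from $Z''$. Every member of $S^*$ is of exactly one of these kinds. If $s$ is remote and $\operatorname{dist}(s,x)\le1+\delta$, then all shortest $s$–$x$ paths avoid $Z''$. Lemma 12 then gives
$$\operatorname{dist}(s,x)\le\tau\big(\min\{\operatorname{dist}(s,Z'),\operatorname{dist}(x,Z')\}+\delta\big). \tag{6}$$

Likewise, shortest paths between two remote suppliers at distance at most $2+2\delta$ avoid $Z''$. Their distance is therefore at most $\tau(3+\delta)\le1+\delta$. So being within distance $2+2\delta$ is an equivalence relation on remote suppliers. We call its classes *towns*.

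The sets $N(Q)$ of distinct towns are disjoint. Using at most $j$ suppliers of largest capacity in a town $Q$, we can serve any
$$g_j(Q)=\min\{|N(Q)|,L_Q(j)\}$$
clients of $N(Q)$ within distance $2+\delta$.

Suppose that a central $s\in S^*$ serves a client $c$. It does so *via a hub* if a shortest $s$–$c$ path meets $Z'$, and *directly* otherwise. In the direct case, Lemma 12 gives $\operatorname{dist}(s,c)\le\tau(1+2\delta)\le0.34$.

**Lemma 13.**

(i) *If $Q$ is a town and $c\in N(Q)$ satisfies $\operatorname{dist}(c,Z')\le1+\delta$, then every $c'\in N(Q)$ is within distance $0.8$ of $c$.*

(ii) *A central $s\in S^*$ directly serves clients of $N(Q)$ for at most one town $Q$.*

*Proof.* (i) Let $s,s'\in Q$ be within distance 1 of $c,c'$, respectively. We apply (6) four times. First, $\operatorname{dist}(s,c)\le0.34$, so $\operatorname{dist}(s,Z')\le1.35$. Second, $\operatorname{dist}(s,s')\le0.46$, so $\operatorname{dist}(s',c)\le0.8$. Third, this improves to $\operatorname{dist}(s',c)\le0.34$, so $\operatorname{dist}(s',Z')\le1.35$. Fourth, $\operatorname{dist}(s',c')\le0.46$. Hence $\operatorname{dist}(c,c')\le0.8$.

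(ii) Such a client $c$ has $\operatorname{dist}(c,Z')\le1.35$. By (6), $\operatorname{dist}(c,Q)\le0.46$, so $\operatorname{dist}(s,Q)\le0.8$. Two such towns are within distance 1.6 of each other, and hence equal. ∎

*Proof (of Theorem 4).* The *profile* of a vertex set $X$ is the vector
$$\big(\lceil\min\{\operatorname{dist}(z,X),2\}/\delta\rceil\big)_{z\in Z'}.$$
A supplier $s$ has the profile of $\{s\}$, and a town $Q$ has the profile of $N(Q)$. For each profile we select *candidates* as follows, taking everything available if there are too few.

- Take the $k$ central suppliers of this profile with the largest capacities.
- For each $j\in\langle k\rangle$, *mark* the $2k$ towns of this profile with the largest $g_j$. Take the $k$ suppliers of largest capacity in each marked town.

The number of candidates is bounded by a computable function of $k$, $h$ and $\varepsilon$. We test every set of at most $k$ candidates by maximum flow. It remains to turn the optimal solution into one on candidates, with cost at most $2+\tau+4\delta$.

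*Remote suppliers.* Call a town $Q$ *used* if it meets $S^*$ or some client of $N(Q)$ is served directly. By Lemma 13(ii), at most $k$ towns are used. If $Q$ is unused, then all of $N(Q)$ is served by central suppliers via hubs.

Let a town $Q$ contain $j\ge1$ members of $S^*$, which together serve a set $C$. Then $|C|\le g_j(Q)$. If $Q$ is marked, we serve $C$ by its $j$ suppliers of largest capacity.

Otherwise there are at least $k$ unused marked towns $Q'$ with the same profile and $g_j(Q')\ge g_j(Q)$. Pick one, using different towns for different $Q$. Let at most $j$ candidates of $Q'$ serve a set $C'\subseteq N(Q')$ with $|C'|=|C|$. Each $c\in C$ takes the place of a different $c'\in C'$ at the central supplier $s$ that served $c'$.

Some $z\in Z'$ satisfies $\operatorname{dist}(s,z)+\operatorname{dist}(z,c')\le1$. Since the profiles agree, some client of $N(Q)$ is within distance $\operatorname{dist}(z,c')+\delta$ of $z$. Lemma 13(i) now gives
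$$\operatorname{dist}(s,z)+\operatorname{dist}(z,c)\le1.8+\delta. \tag{7}$$
Clients that are still served via their original hub $z$ satisfy (7) as well.

*Central suppliers.* Within each profile, replace the central members of $S^*$ by distinct central candidates, in order of capacity. No capacity decreases. A client satisfying (7) is within distance $1.8+2\delta$ of its new supplier.

Let $c$ be served directly by $s$, and let $\hat s$ replace $s$. Take $z\in Z$ within distance $1+\delta$ of $s$. The walk from $\hat s$ through $z$ and $s$ to $c$ has length at most
$$(1+2\delta)+(1+\delta)+\tau(1+2\delta)\le2+\tau+4\delta.$$
All other clients are served by towns within distance $2+\delta$. ∎

## 6 Open Problems

For CkC on planar graphs, Theorems 1 and 4 place the threshold between $2$ and $2+\frac1{\gamma-1}$. Which value is correct? The reduction for Theorem 1 uses non-uniform capacities, so the threshold for uniform capacities may be smaller. Finally, we have removed the outliers from the parameters only for doubling dimension. Does Theorem 4 extend to an unbounded number of outliers?
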